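# Traces, commutators, and Koszul algebras

Claude

*Autonomous unpublished manuscript*

## Introduction.

**I.1.** Traces on associative algebras are governed by a right module $Cycl$ over the operad $Ass$. M. Markl identified its cobar construction with the cellular chains of the cyclohedra and concluded that $Cycl$ is Koszul [9, Theorems 5.4 and 5.5]. He attached a module of traces $M_{U\mathcal P}$ to every cyclic unital quadratic operad $\mathcal P$, with $M_{UAss}=Cycl$. The general form of his result, stated with the proof omitted, is that $M_{U\mathcal P}$ is Koszul exactly when $\mathcal P$ is [9, Theorem 5.6].

We prove the sharp version of this statement. Koszulness of the module does imply Koszulness of the operad. The converse is false, and we classify the Koszul operads for which it holds.

**I.2.** The unit of $\mathcal P$ determines a Lie bracket $\ell$ in the dual operad $\mathcal P^!$, and hence maps
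$$\kappa_n:\mathcal P^!(n)^{\oplus n}\to\mathcal P^!(n+1),\qquad (q_i)\mapsto\sum_i q_i(x_1,\dots,[w,x_i],\dots,x_n).$$
For any Koszul $\mathcal P$, the cobar construction on $M_{U\mathcal P}$ has homology $\operatorname{Coker}\kappa_n$ in degree $0$, $\operatorname{Ker}\kappa_n$ in degree $1$, and nothing else (Corollary 2.2).

**I.3.** Injectivity of all the $\kappa_n$ turns out to be very restrictive. It forces every antisymmetric generator of $\mathcal P^!$ to behave as a multiple of a commutator, and every symmetric one as a multiple of an anticommutator. The multipliers form a commutative graded algebra $A$, which determines an operad $Ass_A$ (Definition 3.1).

**Main Theorem.** *For a cyclic unital quadratic operad $\mathcal P$ over a field of characteristic zero, the following are equivalent.*

1. *The module $M_{U\mathcal P}$ is Koszul.*
2. *$\mathcal P$ is Koszul and all the maps $\kappa_n$ are injective.*
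3. *$\mathcal P$ is Koszul and $\mathcal P^!$ embeds, as a right $Lie$-module, in a direct sum of copies of $Ass$.*
4. *$\mathcal P$ is Koszul and $\mathcal P^!\cong Ass_A$, with $\ell$ equal to the commutator times a non-zero-divisor $t\in A$.*

**I.4.** Suppose the generators of $\mathcal P$ are commutative. Then Koszul modules of traces correspond bijectively to commutative Koszul algebras equipped with a linear non-zero-divisor (Theorem 6.1). This gives Koszul operads whose module of traces is quadratic and fails to be Koszul, with the first failure in arbitrarily high arity (Example 6.2). The question is nevertheless decidable for a given Koszul operad (Appendix). Over an algebraically closed field, exactly four operads generated by one operation have a Koszul module of traces (Theorem 6.3).

**I.5.** The non-unital part of $M_{U\mathcal P}$ underlies the cyclic homology of E. Getzler and M. Kapranov [4]. Its bar homology was computed by T. Willwacher [14, §3.4], and we repeat that computation in the first half of the proof of Theorem 2.1. For $Ass$, injectivity of $\kappa_n$ amounts to D. Voiculescu's description of cyclic gradients [13]. Operads with a bracket acting by derivations were studied by G. Powell [12].

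The operads $Ass_A$ generalize the Livernet–Loday family [10]. Our way of adjoining scalars is modelled on W. Martindale's central closure [11]. A rigidity theorem of a similar kind, for Poisson brackets on prime noncommutative rings, is due to D. Farkas and G. Letzter [2].

**I.6.** Koszulness of $\mathcal P$ itself remains one of the conditions of the theorem, as it was in [9]. We reduce it further only in the two cases treated in Section 6.

## Plan of the paper:

*Section 1: The unit as a bracket on the dual operad.* We fix conventions and define regular brackets.

*Section 2: Cobar construction on the module of traces.* We compute its homology and prove (1)⇔(2).

*Section 3: Associative operad with commutative coefficients.* We construct $Ass_A$.

*Section 4: Regular brackets and scalars.* We derive the identities forced by regularity.

*Section 5: Classification.* We finish the proof of the Main Theorem.

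*Section 6: Examples and counterexamples.*

*Appendix: Deciding regularity.*

## 1. The unit as a bracket on the dual operad.

The ground field $\mathbf k$ has characteristic zero. Quadratic operads $\mathcal P=\langle E;R\rangle$ have a finite-dimensional space $E$ of binary generators in degree zero.

As in [9, Definition 4.7], $\mathcal P$ is *cyclic unital* if two conditions hold.

- The space $R$ is $\Sigma_4$-stable, where $\Sigma_3$ acts on $E$ through $\Sigma_3\to\Sigma_2$.
- We are given a nonzero invariant map $s:E\to\mathbf k$ with $s_i(R)=0$ for $i=1,2,3$. Here $s_i$ substitutes for the $i$-th variable a unit $\vartheta$ obeying $\mu(\vartheta,x)=\mu(x,\vartheta)=s(\mu)x$.

The module $M=M_{U\mathcal P}$ has $M(1)=\mathbf k\vartheta$ and $M(n+1)=\mathcal P(n)$. The operad acts by grafting at any leg.

Let $\Omega_{\mathcal P}$ and $\Omega_M$ be the cobar constructions of [9, Section 5]; we describe their duals in Section 2. They are non-negatively graded, and $H_0(\Omega_{\mathcal P})=\mathcal P^!$. We call $\mathcal P$, respectively $M$, *Koszul* if its cobar construction has no homology in positive degrees. For quadratic $M$ this is [9, Definition 5.3].

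The operad $\mathcal P^!$ is again cyclic quadratic [4]. It is generated by $E^*\otimes\mathrm{sgn}$, so $s$ is an antisymmetric operation $\ell=[-,-]\in\mathcal P^!(2)$.

**Lemma 1.1.** *The conditions $s_i(R)=0$ hold if and only if $[w,-]$ is a derivation of every operation of $\mathcal P^!$.*

**Proof.** Recall the pairing that defines $\mathcal P^!$ [5]. For a cyclic permutation $(i,j,k)$ of $(1,2,3)$, the monomials $\alpha(\beta(x_i,x_j),x_k)$ and $\mu(\nu(x_i,x_j),x_k)$ pair to $\alpha(\mu)\beta(\nu)$. Monomials with different $k$ are orthogonal. Evaluating on the three kinds of monomials shows that
$$[\beta(x_1,x_2),x_3]+\beta([x_3,x_1],x_2)+\beta(x_1,[x_3,x_2])$$
is the functional $\beta\circ s_3$. It lies in $R^\perp$ for all $\beta$ exactly when $s_3(R)=0$. The other two conditions follow by symmetry. ∎

In a cyclic operad $\mathcal Q$ we regard $q\in\mathcal Q(n)$ also as a *form* $\langle x_0,q(x_1,\dots,x_n)\rangle$, whose variables are permuted by $\Sigma_{n+1}$. An expression with repeated variables stands for its full linearization.

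**Definition 1.2.** Let $\mathcal Q$ be a cyclic operad with $\mathcal Q(0)=0$. A *bracket* is an operation $\ell=[-,-]$ such that $\langle[x,y],z\rangle$ is alternating and $[w,-]$ is a derivation of every operation. It is *regular* if the maps $\kappa_n:\mathcal Q(n)^{\oplus n}\to\mathcal Q(n+1)$ of I.2 are injective for all $n\ge1$.

A bracket satisfies the Jacobi identity. Regularity depends only on the resulting right $Lie$-module, and it passes to submodules and direct sums.

**Example 1.3.** The commutator in $Ass$ is regular. Suppose $\kappa_n(q_1,\dots,q_n)=0$ and fix a word $x_{i_1}\cdots x_{i_n}$. Let $\gamma_k$ be its coefficient in $q_{i_k}$, and put $\gamma_0=0$. The word obtained by inserting $w$ before $x_{i_k}$ has coefficient $\gamma_k-\gamma_{k-1}$ in the image. Hence all $\gamma_k$ vanish.

## 2. Cobar construction on the module of traces.

**Theorem 2.1.** *For every cyclic unital quadratic operad $\mathcal P$ and every $n\ge1$ there is an exact sequence*
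$$\cdots\to H_r(\Omega_{\mathcal P}(n))^{\oplus n}\to H_r(\Omega_{\mathcal P}(n+1))\to H_r(\Omega_M(n+1))\to H_{r-1}(\Omega_{\mathcal P}(n))^{\oplus n}\to\cdots.$$
*For $r=0$ the first map is $\kappa_n$, up to a sign on each summand.*

**Proof.** The complex $\Omega_M(2)$ is the transpose of $s:E\to\mathbf k$, which settles $n=1$. Let $n\ge2$ and $I=\{0,\dots,n\}$.

Let $C(I)$ be spanned by unrooted trees with legs $I$, whose vertices have valence at least three and are decorated by $\mathcal P$. Internal edges have degree one and anticommute. The differential contracts one internal edge at a time. Taking $0$ as the output identifies $C(I)$ with the dual of $\Omega_{\mathcal P}(n)$; a tree with $d$ internal edges corresponds to degree $n-2-d$.

The dual $\mathcal B$ of $\Omega_M(n+1)$ is described in the same way, except that trees have a distinguished vertex, the *root*. The root has any positive valence and is decorated by $M$. Here $d$ internal edges correspond to degree $n-d$.

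Let $\mathcal B'\subset\mathcal B$ be spanned by trees whose root is not univalent. Let $\mathcal B''\subset\mathcal B'$ omit, in addition, the trees whose root is bivalent and carries a leg. These are subcomplexes, and
$$\mathcal B/\mathcal B'=C(I\sqcup\{w\})[1],\qquad \mathcal B'/\mathcal B''=\bigoplus_{i\in I}C(I)[1],$$
where $[1]$ raises degrees by one.

Define $\mathcal B''\to C(I)$ by killing trees with a bivalent root and otherwise forgetting which vertex is the root. This is a chain map, because the two contractions at a bivalent root cancel. Filter both sides by the number of vertices of valence at least three. Over a fixed decorated tree, the graded source is the cellular chain complex of that tree without its legs, and the map is the augmentation. So the map is a quasi-isomorphism.

The connecting map of the pair $(\mathcal B',\mathcal B'')$ is then the summation $H_d(C(I))^{\oplus I}\to H_d(C(I))$. It is onto. Dropping the coordinate $0$ from its kernel gives
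$$H_{d+1}(\mathcal B')\cong\bigoplus_{i=1}^nH_d(C(I)).$$
Insert this in the exact sequence of the pair $(\mathcal B,\mathcal B')$ and dualize. The result is the stated sequence.

The connecting map of $(\mathcal B,\mathcal B')$ plugs the unit into the leg $w$. Its $i$-th component sees only trees in which $w$ and $i$ meet at a trivalent vertex. It splits off that vertex and applies $s$ to its decoration. This is a partial decomposition of the bar cooperad followed by $s$, so its transpose on $H_0=\mathcal P^!$ is $q\mapsto\pm q\circ_i\ell$. ∎

**Corollary 2.2.** *The module $M$ is Koszul if and only if $\mathcal P$ is Koszul and $\ell$ is regular. For any Koszul $\mathcal P$,*
$$H_0(\Omega_M(n+1))\cong\operatorname{Coker}\kappa_n,\qquad H_1(\Omega_M(n+1))\cong\operatorname{Ker}\kappa_n,\qquad H_{\ge2}(\Omega_M)=0,$$
*and $M$ is quadratic if and only if $\kappa_2$ is injective.*

**Proof.** If $M$ is Koszul, the first map of the sequence is onto for $r\ge1$. Induction on $n$ shows that $\mathcal P$ is Koszul. If $\mathcal P$ is Koszul, the sequence gives the displayed groups, and the first assertion follows.

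The homology of $\mathcal B$ in degrees $d=0,1$ gives the minimal generators and relations of $M$, since the two-sided bar construction is a free resolution [3]. These groups are dual to $H_n$ and $H_{n-1}$ of $\Omega_M(n+1)$. As $\kappa_1$ is injective, the only possible obstruction to quadraticity is $\operatorname{Ker}\kappa_2$. ∎

With Example 1.3, this recovers the Koszulness of $Cycl$.

**Example 2.3.** Let $\mathcal P$ be free on one commutative operation. It is cyclic unital and Koszul, but $\mathcal P^!(3)=0$. Thus $M$ is neither quadratic nor Koszul. This contradicts [9, Theorem 5.6], and also [9, Proposition 4.8], which asserts that $M$ is always quadratic. Example 6.2 will show that assuming quadraticity does not repair the theorem.

## 3. Associative operad with commutative coefficients.

Let $Ass^p(n)\subset Ass(n)$ be spanned by the symmetrized products of $p+1$ Lie monomials. By the Poincaré–Birkhoff–Witt theorem, $Ass=\bigoplus_pAss^p$, and the filtration by $p$ has the Poisson operad $Poiss$ as its associated graded.

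Composition with a Lie element, on either side, preserves $Ass^p$. Reversal of words is an operad automorphism acting on $Ass^p(n)$ by $(-1)^{n-1-p}$. Hence
$$Ass^p\circ_iAss^q\subset\bigoplus_{j\ge0}Ass^{p+q-2j}.\tag{1}$$
The space $Ass^p(n)$ is $\Sigma_{n+1}$-stable. Indeed, its forms are the symmetrized traces of $p+2$ Lie monomials, and invariance of the trace lets us remove all brackets around any chosen variable.

Fix finite-dimensional spaces $X,Y$ and an element $t\in Y$. Let $S=\operatorname{Sym}(X\oplus Y)$, with bihomogeneous components $X^iY^j$, and put $S^{[p]}=\bigoplus_{i,j\ge0}X^{p+2i}Y^j$. A subscript denotes total degree. By (1),
$$\mathcal W(n)=\bigoplus_pAss^p(n)\otimes S^{[p]}_{n-1}$$
is a cyclic suboperad of $Ass\otimes S$. We identify $\mathcal W(2)$ with $X\oplus Y$ by
$$c(a,b)=(ab+ba)\otimes c\quad(c\in X),\qquad u(a,b)=(ab-ba)\otimes u\quad(u\in Y).$$

**Definition 3.1.** A family of graded subspaces $\mathfrak a_p\subset S^{[p]}$, $p\ge0$, is *admissible* if
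$$Y\mathfrak a_p\subset\mathfrak a_p,\qquad X\mathfrak a_p\subset\mathfrak a_{p+1-2j}\quad(0\le2j\le p+1).\tag{2}$$
For such a family put $A^{[p]}=S^{[p]}/\mathfrak a_p$ and
$$A=\bigoplus_pA^{[p]}z^p,\qquad Ass_A(n)=\bigoplus_pAss^p(n)\otimes A^{[p]}_{n-1}.$$

By (2), a monomial of $X$-degree $e\ge1$ multiplies $\mathfrak a_p$ into every $\mathfrak a_{p+e-2j}$ with $0\le 2j\le p+e$. Therefore $A$ is a quotient of the finitely generated ring $\mathbf k[Y,X^2,Xz]\subset S[z]$. Together with (1), this also shows that $Ass_A$ is a quotient cyclic operad of $\mathcal W$. The element $t$ is a bracket in it.

**Example 3.2.** If $X=0$, then $A$ is any graded quotient of $\operatorname{Sym}(Y)$, and $Ass_A$ is
$$Lie_A(n)=Lie(n)\otimes A_{n-1}.$$
If $X=\mathbf kc$, $Y=\mathbf kt$ and $\mathfrak a_p=(c^2-\gamma t^2)S^{[p]}$, we obtain the Livernet–Loday family. It gives $Poiss$ for $\gamma=0$ and $Ass$ for $\gamma=1$.

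**Lemma 3.3.** *The bracket $t$ of $Ass_A$ is regular if and only if $t$ is a non-zero-divisor in $A$. In that case $Ass_A$ is a right $Lie$-submodule of a direct sum of copies of $Ass$.*

**Proof.** On the $p$-th summand, $\kappa_n$ is the tensor product of the injective map $\kappa_n$ of $Ass^p$ with $t:A^{[p]}_{n-1}\to A^{[p]}_n$. Moreover $Ass^p(n)\neq0$ whenever $A^{[p]}_{n-1}\ne0$. This proves the first claim.

If $t$ is a non-zero-divisor, each $A^{[p]}_{n-1}$ injects into $A^{[p]}/(t-1)$. So $Ass_A$ embeds in $\bigoplus_pAss^p\otimes A^{[p]}/(t-1)$. ∎

## 4. Regular brackets and scalars.

In this section $\mathcal Q$ is a cyclic operad with a regular bracket; $\mathcal Q(1)$ may be larger than $\mathbf k$. We write $\operatorname{Alt}$ for the projector onto alternating expressions. For an alternating $q\in\mathcal Q(n)$ put
$$\delta q=\sum_{i=0}^n(-1)^i[x_i,q(x_0,\dots,\widehat{x_i},\dots,x_n)].$$
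Then $\delta\delta q$ is a multiple of $\operatorname{Alt}[[x_0,x_1],q(x_2,\dots)]$. This vanishes by the derivation rule and the Jacobi identity, so $\delta\delta=0$.

**Lemma 4.1.**

- (a) *If forms $f_0,\dots,f_n$ satisfy $\sum_if_i(x_0,\dots,[w,x_i],\dots,x_n)=0$, then $f_0=\dots=f_n$.*
- (b) *Substituting a Lie monomial in distinct new variables for a variable of a form is injective.*
- (c) *If an operation $f(x,y)$ is linear in $y$ and $f(x,[x,y])=0$, then $f=0$.*
- (d) *If $q\in\mathcal Q(n)$ is symmetric, its form is symmetric in all $n+1$ variables.*
- (e) *If $q\in\mathcal Q(n)$ is alternating and $\delta q=0$, its form is alternating in all $n+1$ variables.*

**Proof.** Every form $f$ is *invariant*: $\sum_if(\dots,[w,x_i],\dots)=0$. So in (a) we may subtract $f_0$ from all the $f_i$ and apply regularity. Statement (b) follows by iterating the case of (a) with a single nonzero term.

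For (c), let $F(x_1,\dots,x_k;y,v)$ be the linearization of $\langle v,f(x,y)\rangle$. The hypothesis gives
$$\sum_{i=0}^kF(\dots,\widehat{x_i},\dots;[y,x_i],v)=0.$$
Apply (a) with $w=y$. The term belonging to $v$ is zero, so all terms are.

For (d), linearize $[x,q(x,\dots,x)]=0$ and pair with $w$. This gives $\sum_i\langle[w,x_i],q(\dots,\widehat{x_i},\dots)\rangle=0$. By (a), the forms $\langle x_i,q(\dots,\widehat{x_i},\dots)\rangle$ coincide. The same argument applied to $\langle w,\delta q\rangle=0$ proves (e). ∎

**Definition 4.2.** Let $\theta$ be a multilinear Lie monomial. An operation $\theta'$ of the same arity is *proportional* to $\theta$ if
$$[\theta'(\mathbf x),\theta(\mathbf y)]=[\theta(\mathbf x),\theta'(\mathbf y)]$$
for disjoint tuples of variables $\mathbf x,\mathbf y$.

Let $X$ and $Y$ be the spaces of binary operations whose forms are symmetric and alternating, respectively. For $c,c'\in X$ put
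$$D^{cc'}_{a,b}\,y=c(a,c'(b,y))-c(b,c'(a,y)).$$

**Proposition 4.3.** *Let $c,c'\in X$ and $u\in Y$. Then*

- (i) $c(c'(a,b),y)=c'(c(a,b),y)$;
- (ii) *$u(a,b)$ is proportional to $[a,b]$;*
- (iii) *$D^{cc'}_{a,b}\,y$ is proportional to $[[a,b],y]$.*

**Proof.** (i) The form
$$G(ab|yv)=\langle c'(a,b),c(y,v)\rangle-\langle c(a,b),c'(y,v)\rangle$$
is symmetric in each pair and changes sign when the pairs are exchanged. By Lemma 4.1(d), the sum $G(ab|yv)+G(by|av)+G(ya|bv)$ is totally symmetric. It vanishes, because the total symmetrization of $G$ does. Exchanging $a$ and $v$ changes the sum to $-G(ab|yv)+G(by|av)-G(ya|bv)$. Adding the two equations gives $G=0$.

(ii) The form $\langle[w,a],u(b,y)\rangle$ is antisymmetric in each pair. Its cyclic sum over $a,b,y$ vanishes, by invariance of the form of $u$. As for the Riemann curvature tensor, these properties imply symmetry under exchange of the pairs. This says that $u([w,a],b)=[u(w,a),b]$. Hence
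$$[u(a,b),[a',b']]=u([a,b],[a',b'])=[[a,b],u(a',b')].$$

(iii) By (i), $D^{cc'}$ is symmetric in $c,c'$. We may therefore take $c=c'$ and write $c(a,b)=ab$. The form
$$\rho(a,b,y,v)=\langle D_{a,b}y,v\rangle=\langle by,av\rangle-\langle ay,bv\rangle$$
is antisymmetric in each pair and symmetric under exchange of the pairs. Its alternation over any three arguments is zero.

We first show that
$$\Theta:=\operatorname{Alt}D_{x_1,x_2}[x_3,x_4]=0.$$
Since $\delta\delta\Theta=0$, the form of $\delta\Theta$ is alternating by Lemma 4.1(e). It is thus a multiple of $\operatorname{Alt}\rho(x_1,x_2,[x_3,x_4],[x_5,x_6])$. This is zero, because exchanging the last two arguments is an even permutation of the variables. So $\delta\Theta=0$, and the form of $\Theta$ is alternating as well. It equals $\operatorname{Alt}\rho(x_1,x_2,[x_3,x_4],x_5)$, which vanishes on alternating $x_1,x_2,x_5$.

Next, expanding $[aa,bb]$ by the derivation rule in the two possible orders gives $4a(b[a,b])=4b(a[a,b])$. Thus $D_{a,b}[a,b]=0$. Consider
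$$U(a,b,a',b')=D_{a,b}[a',b']+D_{a',b'}[a,b].$$
Linearizing $U(a,b,a,b)=0$ in $b$ gives $U(a,b,a,b')=0$. So $U$ is alternating, and $U=2\Theta=0$. That is,
$$D_{a,b}[a',b']=-D_{a',b'}[a,b].\tag{3}$$
By (3) and the symmetries of $\rho$,
$$\langle[D_{a,b}y,v],w\rangle=-\rho(a,b,[v,w],y)=\rho(v,w,[a,b],y)=\rho([a,b],y,v,w).$$
Hence $[D_{a,b}y,v]=D_{[a,b],y}\,v$. Using (3) once more,
$$[D_{a,b}y,[[a',b'],y']]=-D_{[a',b'],y'}[[a,b],y]=[[[a,b],y],D_{a',b'}y'].\qquad∎$$

We now turn proportionality into multiplication by a scalar.

**Proposition 4.4.** *Let $\theta'$ be proportional to $\theta$. There is a quotient cyclic operad of $\mathcal Q\otimes\mathbf k[\phi]$ which contains $\mathcal Q$, in which the bracket is still regular, and in which $\theta'=\phi\theta$.*

**Proof.** We claim that every form $f$ satisfies
$$f(\theta'(\mathbf x_0),\theta(\mathbf x_1),x_2,\dots,x_n)=f(\theta(\mathbf x_0),\theta'(\mathbf x_1),x_2,\dots,x_n).\tag{4}$$
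Let $f_i$ be $f$ with $\theta'(\mathbf x_i)$ in place $i$ and $\theta(\mathbf x_j)$ in every other place $j$. Put
$$g=\sum_if(\theta(\mathbf x_0),\dots,[w,\theta'(\mathbf x_i)],\dots,\theta(\mathbf x_n)).$$
Substitute $w=\theta(\mathbf y)$. The bracket in place $i$ becomes $[\theta'(\mathbf y),\theta(\mathbf x_i)]$, and the sum vanishes by invariance of $f$. So $g=0$ by Lemma 4.1(b). Expanding $g$ by the derivation rule gives
$$\sum_i\sum_{x\in\mathbf x_i}f_i|_{x\mapsto[w,x]}=0.$$
By Lemma 4.1(a), $f_0=f_1$. Lemma 4.1(b) removes the superfluous monomials $\theta$, which proves (4).

Let $F=\sum_{j\le m}\phi^jF_j$ be a form of $\mathcal Q\otimes\mathbf k[\phi]$, and let $x$ be one of its variables. Define
$$\Phi_m^x(F)=\sum_jF_j\big|_{x\mapsto[\theta_1,[\theta_2,\dots[\theta_m,x]\dots]]}.$$
In the $j$-th term, $\theta_k=\theta'(\mathbf y_k)$ for exactly $j$ of the indices $k$, and $\theta_k=\theta(\mathbf y_k)$ for the others. The $\mathbf y_k$ are new tuples of variables. By (4), the choice of indices is immaterial.

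Let $\mathcal N$ consist of the forms with $\Phi^x_m(F)=0$. This condition does not depend on $m$, by Lemma 4.1(b). It does not depend on $x$ either. Indeed, apply $m$ brackets with $\theta$ at another variable $x'$, which is injective, and move all primes from $x$ to $x'$ by (4).

The collection $\mathcal N$ is stable under permutations and under multiplication by $\phi$. It is stable under composition, because we may test at a variable not used in the composition. So it is a cyclic ideal. Taking $m=0$ gives $\mathcal N\cap\mathcal Q=0$, and proportionality gives $\theta'-\phi\theta\in\mathcal N$.

Finally, $\Phi_m^x$ taken at the output variable commutes with $\kappa_n$. So $\kappa_n(F^1,\dots,F^n)\in\mathcal N$ implies $F^i\in\mathcal N$ for all $i$, by regularity in $\mathcal Q$. ∎

## 5. Classification.

The Main Theorem follows from Corollary 2.2 and the next result, which does not assume Koszulness.

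**Theorem 5.1.** *Let $\mathcal P$ be cyclic unital quadratic and $\mathcal Q=\mathcal P^!$. The following are equivalent.*

- (a) *The bracket $\ell$ is regular.*
- (b) *$\mathcal Q$ is a right $Lie$-submodule of a direct sum of copies of $Ass$.*
- (c) *$(\mathcal Q,\ell)\cong(Ass_A,t)$ for an admissible family, with $t$ a non-zero-divisor in $A$.*

*In (c) one may take $X\oplus Y=\mathcal Q(2)$ and a family generated in degree two.*

**Proof.** Lemma 3.3 gives (c)⇒(b), and Example 1.3 gives (b)⇒(a). Assume (a). Write $\mathcal Q(2)=X\oplus Y$ as in Section 4, and put $t=\ell$. We refer to elements of $X$ as *products*.

*Step 1: a map from $\mathcal W$.* Apply Proposition 4.4 repeatedly to the operations in Proposition 4.3(ii),(iii), using bases of $Y$ and $X^2$. We obtain a cyclic operad $\widehat{\mathcal Q}\supset\mathcal Q$ with regular bracket, linear over the commutative ring $K=\widehat{\mathcal Q}(1)$. In it,
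$$u(a,b)=\phi(u)[a,b],\qquad D^{cc'}_{a,b}y=\psi(cc')[[a,b],y]$$
for linear maps $\phi:Y\to K$ and $\psi:X^2\to K$, with $\phi(t)=1$.

By Proposition 4.3(i), $c''(D^{cc'}_{a,b}y,v)$ is symmetric in $c,c',c''$. Lemma 4.1(b) gives the first of the relations
$$\psi(cc')\,c''=\psi(cc'')\,c',\qquad\psi(cc')\psi(c''c''')=\psi(cc'')\psi(c'c''').\tag{5}$$
Inserting it into $D$ gives the second.

Let $\bar S^{[p]}$ be the image of $S^{[p]}$ in $S/(t-1)$, and put $\Lambda=\bar S^{[0]}$. The relations (5) allow arbitrary permutations of the $X$-letters of a monomial. So $\phi,\psi$ extend to a ring map $\Lambda\to K$, and the inclusion of $X$ extends to a $\Lambda$-linear map $\bar S^{[1]}\to\widehat{\mathcal Q}(2)$.

Let $\mathcal V$ be the $\Lambda$-linear operad generated by a Lie bracket and by the $\Lambda$-module $\bar S^{[1]}$ of commutative products. Its relations are the derivation rule, the identity in Proposition 4.3(i), and $D^{cc'}_{a,b}y=cc'[[a,b],y]$. It maps both to $\widehat{\mathcal Q}$ and to
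$$\overline{\mathcal W}=\bigoplus_pAss^p\otimes\bar S^{[p]}.$$

The second map is an isomorphism. To see this, filter $\mathcal V$ by the number of products. The derivation rule rewrites every monomial as a sum of products of Lie monomials. In $\operatorname{gr}\mathcal V$, such a product is independent of the grouping and order of its factors, and of the order of its labels. So $\operatorname{gr}_p\mathcal V$ is a quotient of $Ass^p\otimes\operatorname{Sym}^p_\Lambda\bar S^{[1]}$. The multiplication $\operatorname{Sym}^p_\Lambda\bar S^{[1]}\to\bar S^{[p]}$ is bijective, again because $X$-letters can be exchanged freely. Hence $\operatorname{gr}\mathcal V\to\operatorname{gr}\overline{\mathcal W}$ is bijective.

We thus obtain an operad map $\pi:\overline{\mathcal W}\to\widehat{\mathcal Q}$. Its restriction to $\mathcal W\subset\overline{\mathcal W}$ is the identity on $X\oplus Y$.

*Step 2: the relations.* The space $\mathcal W(3)$ is spanned by composites of binary operations. So $\pi$ maps it $\Sigma_4$-equivariantly onto $\mathcal Q(3)$. The $\Sigma_4$-modules $Ass^0(3)$, $Ass^1(3)$, $Ass^2(3)$ are absolutely irreducible and distinct, of types $(2,2)$, $(2,1,1)$, $(4)$. The kernel is therefore
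$$\mathfrak r=\bigoplus_{p=0}^2Ass^p(3)\otimes\mathfrak r_p,\qquad\mathfrak r_0\subset X^2\oplus Y^2,\quad\mathfrak r_1\subset XY,\quad\mathfrak r_2\subset X^2.$$
Let $(\mathfrak a_p)$ be the smallest admissible family containing the $\mathfrak r_p$. Since $\mathcal Q$ is quadratic, the identity of $X\oplus Y$ extends to a map of cyclic operads
$$\iota:\mathcal Q\to Ass_A.$$

*Step 3: $\iota$ is injective.* Put
$$\mathfrak n_p=\{g\in S^{[p]}:\pi(x^{p+1}\otimes g)=0\}.$$
Substitution of Lie monomials shows that $\pi$ kills $Ass^p\otimes\mathfrak n_p$. It suffices to prove $\mathfrak a_p\subset\mathfrak n_p$, for then the inclusion $\mathcal Q\subset\widehat{\mathcal Q}$ factors through $\iota$.

Let $h_p(x,y)=\sum_{i=0}^px^iyx^{p-i}$. For $g_p\in S^{[p]}$ we claim that
$$\sum_{p\le m}\pi\big(h_p(x,\operatorname{ad}_x^{m-p}y)\otimes g_p\big)=0\quad\Longrightarrow\quad g_p\in\mathfrak n_p\text{ for all }p.\tag{6}$$
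Suppose not, and take the largest $p$ with $g_p\notin\mathfrak n_p$. The terms with larger index vanish. Cancel $\operatorname{ad}_x^{m-p}$ from the remaining ones by Lemma 4.1(c), and set $y=x$. What is left is $(p+1)\pi(x^{p+1}\otimes g_p)=0$, a contradiction.

With $m=2$, (6) gives $\mathfrak r_p\subset\mathfrak n_p$. Also $Y\mathfrak n_p\subset\mathfrak n_p$, by $\Lambda$-linearity. For the remaining condition in (2) we use the identity
$$x^my+yx^m=\frac2{m+1}\sum_{0\le2j\le m}\binom{m+1}{2j}B_{2j}\,h_{m-2j}(x,\operatorname{ad}_x^{2j}y),\tag{7}$$
where the $B_{2j}$ are Bernoulli numbers. To verify it, regard both sides as homogeneous polynomials in the left and right multiplications by $x$, and set these equal to $r+1$ and $r$. Then (7) is the sum of the formulas $B_{m+1}(v+1)-B_{m+1}(v)=(m+1)v^m$ for the Bernoulli polynomial at $v=r$ and $v=r+1$, divided by $m+1$.

If $g\in\mathfrak n_p$ and $c\in X$, then $\pi$ kills $(x^{p+1}y+yx^{p+1})\otimes cg$. Since no $B_{2j}$ vanishes, (6) and (7) give $cg\in\mathfrak n_{p+1-2j}$ for all $j$. Thus $(\mathfrak n_p)$ satisfies (2) and contains $(\mathfrak a_p)$.

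*Step 4: $\iota$ is surjective.* Let $\bar{\mathfrak r}_0$ be the projection of $\mathfrak r_0$ to $X^2$. We first prove
$$X^2Y=\bar{\mathfrak r}_0Y+\mathfrak r_1X,\qquad X^3=(\bar{\mathfrak r}_0+\mathfrak r_2)X.\tag{8}$$

Let $\mathcal G$ be the operad generated by a Lie bracket and one commutative product, subject only to the derivation rule. Let $\mathcal G_{i,j}$ be its part with $i$ products and $j$ brackets. The operad $\mathcal G_S=\bigoplus\mathcal G_{i,j}\otimes X^iY^j$ maps to $\mathcal W$, bijectively in arities at most three. So the quadratic operad $\mathcal Q$ maps to $\mathcal G_S/(\mathfrak r)$.

Consider
$$\Theta=\operatorname{Alt}D_{x_1,x_2}[x_3,x_4]\in\mathcal G_{2,1},\qquad\Pi=(xx)(xx)-x(x(xx))\in\mathcal G_{3,0}.$$
Both are nonzero. For $\Pi$, use a free commutative nonassociative algebra with zero bracket. For $\Theta$, use $\mathfrak{sl}_3$ with the product $ab+ba-\frac23\operatorname{tr}(ab)$. There
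$$D_{a,b}y=[[a,b],y]-\tfrac43\big(\operatorname{tr}(by)a-\operatorname{tr}(ay)b\big),$$
so $\Theta=-\frac83\operatorname{Alt}\big(x_1\operatorname{tr}(x_2[x_3,x_4])\big)\neq0$.

On the other hand, $\Theta\otimes X^2Y$ and $\Pi\otimes X^3$ vanish in $\mathcal W$. By Step 1, the corresponding expressions vanish in $\mathcal Q$. So these spaces lie in the ideal $(\mathfrak r)$.

In arity four, this ideal is spanned by composites of an element of $\mathfrak r$ with one generator. Its projection to bidegree $(3,0)$ has coefficients in $(\bar{\mathfrak r}_0+\mathfrak r_2)X$. Its projection to bidegree $(2,1)$ has coefficients in $\bar{\mathfrak r}_0Y+\mathfrak r_1X+\mathfrak r_2Y$. The composites coming from $\mathfrak r_2$ are symmetric in two inputs, so $\operatorname{Alt}$ kills them. This proves (8).

From (8) and (2) we get
$$X^2Y\subset\mathfrak a_0+Y^3,\qquad X^3\subset\mathfrak a_1+XY^2.$$
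Modulo $\mathfrak a_p$, these inclusions lower the $X$-degree of any monomial in $S^{[p]}$ that has degree at least three and $X$-degree greater than $p$. So for $n\ge4$ the space $A^{[p]}_{n-1}$ is spanned by $X^pY^{n-1-p}$.

A product of $p+1$ Lie monomials whose labels multiply to $g$ is sent by $\iota$ to a nonzero multiple of the symmetrized product tensored with $g$, plus terms of smaller $p$. Induction on $p$ gives surjectivity for $n\ge4$. For $n\le3$ it is clear.

Thus $\iota$ is an isomorphism, and $t$ is a non-zero-divisor by Lemma 3.3. ∎

## 6. Examples and counterexamples.

**Theorem 6.1.** *The assignment $(A,t)\mapsto\mathcal P=(Lie_A)^!$ is a bijection between isomorphism classes of*

- *commutative Koszul algebras $A$ with a non-zero-divisor $t\in A_1$, and*
- *cyclic unital quadratic operads, generated by commutative operations, whose module of traces is Koszul.*

**Proof.** The generators of $\mathcal P$ are commutative exactly when $X=0$. A quadratic operad and its dual are Koszul simultaneously [5], and $(A,t)$ is recovered from the quadratic presentation of $Lie_A$ and its bracket. By Lemma 1.1 and the Main Theorem, it remains to show that $Lie_A$ is Koszul if and only if $A$ is. For the analogous construction with the commutative operad see [1]; the use of a marked input below follows [6].

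In the bar complex of $Lie_A$ in arity $n+1$, consider the path from the last input to the output. Filter by the number $m$ of branches attached to this path, single legs included. Contracting an edge between a branch and the path increases $m$, and other contractions preserve it.

The space $Lie(k+1)$ has the basis $[x_{\sigma(1)},[\dots[x_{\sigma(k)},y]\dots]]$, and composition at $y$ is concatenation. So the associated graded complex is a sum of tensor products of the weight $m$ part of the bar complex of $A$ with $m$ bar complexes of $Lie_A$ in smaller arities. If $A$ is Koszul, induction shows that the homology is concentrated on binary trees. Hence $Lie_A$ is quadratic and Koszul.

Conversely, take coinvariants under permutations of the first $n$ inputs. Since $Lie(k)_{\Sigma_k}=0$ for $k\ge2$, every tree with a vertex off the path disappears. What remains is the weight $n$ part of the bar complex of $A$. So Koszulness of $Lie_A$ implies that of $A$. ∎

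**Example 6.2.** Let $N\ge2$ and
$$A=\mathbf k[y_1,\dots,y_{2N-1}]/(y_1^2,\dots,y_{2N-1}^2),\qquad t=y_1+\dots+y_{2N-1}.$$
The algebra $A$ is Koszul. By the proof above and Lemma 1.1, $\mathcal P=(Lie_A)^!$ is a cyclic unital Koszul operad.

Multiplication by $t$ is the raising operator in the $(2N-1)$-st tensor power of the standard representation of $\mathfrak{sl}_2$. It is injective on $A_j$ for $j<N$ and not on $A_N$. The map $\kappa_n$ of $Lie$ is injective, hence bijective by dimension. Corollary 2.2 now gives
$$\dim H_1(\Omega_M(n+1))=n!\,\dim\operatorname{Ker}(t:A_{n-1}\to A_n).$$
So *$M$ is quadratic, and its cobar construction is acyclic in positive degrees up to arity $N+1$, but not in arity $N+2$.* For $N=2$ the operad has three generators and $\dim H_1(\Omega_M(4))=12$.

A *generic Poisson algebra* [7] is a commutative associative algebra with an antisymmetric biderivation, which need not satisfy the Jacobi identity.

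**Theorem 6.3.** *Let $\mathbf k$ be algebraically closed, and let $\mathcal P$ be a cyclic unital quadratic operad generated by one binary operation. Then $M_{U\mathcal P}$ is Koszul if and only if $\mathcal P$ is the operad of commutative, associative, Poisson, or generic Poisson algebras.*

**Proof.** Since $s\ne0$, the space $E$ is the trivial or the regular representation of $\Sigma_2$. In the first case Theorem 6.1 gives $A=\mathbf k[t]$, so $\mathcal P$ is the commutative operad.

In the second case $X=\mathbf kc$ and $Y=\mathbf kt$. Suppose $M$ is Koszul. As $t$ is a non-zero-divisor, $\mathfrak r_1=0$ and $t^2\notin\mathfrak r_0$. By (8), $\mathfrak r_0=\mathbf k(c^2-\gamma t^2)$ for some $\gamma$.

If $\mathfrak r_2=0$, then after rescaling $c$ we have $\mathcal P^!=Poiss$ or $Ass$. Both are self-dual and Koszul.

If $\mathfrak r_2=\mathbf kc^2$, then $c^3$ and $c^3-\gamma t^2c$ lie in $\mathfrak a_1$, which forces $\gamma=0$. So $\mathcal P^!$ is $Poiss$ modulo triple products, and its dual is the generic Poisson operad. This quotient is $Nil\circ Lie$, where $Nil$ describes commutative algebras with zero triple products. It comes from a distributive law between Koszul operads and is therefore Koszul [8].

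In each of these cases $\mathcal P^!$ is isomorphic to a right $Lie$-submodule of $Ass$. So $M$ is Koszul by the Main Theorem. ∎

## Appendix: Deciding regularity.

**Proposition A.1.** *For $\mathbf k=\mathbb Q$ there is an algorithm which decides from $(E,R,s)$ whether $\ell$ is regular. For Koszul $\mathcal P$ it therefore decides whether $M_{U\mathcal P}$ is Koszul.*

**Proof.** First check that $\mathcal Q=\mathcal P^!$ satisfies the quadratic relations that hold in $\mathcal W$. If so, $\mathfrak r$, $A$ and $\iota$ are defined, and we check (8). Both tests are necessary for regularity, by Section 5. When they succeed, $\iota$ is onto. Regularity then holds exactly when $t$ is a non-zero-divisor and $\iota$ is injective.

The ring $A$ is the quotient of $\mathbf k[Y,X^2,Xz]$ by the ideal generated by
$$\mathfrak r_0,\quad\mathfrak r_1X,\quad\mathfrak r_2X^2,\quad\mathfrak r_1z,\quad\mathfrak r_2Xz,\quad\mathfrak r_2z^2.$$
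Commutative Gröbner bases decide whether $t$ is a non-zero-divisor. They also produce $d\ge2$ such that the kernel $J$ of $S\cong\mathbf k[Y,Xz]\to A$ is generated in degrees at most $d$. We claim that it suffices to test injectivity of $\iota$ in arities at most $2d+1$.

Suppose this test succeeds, and filter $\mathcal Q$ by the number of products. By Step 4, for $n\ge4$ there is a surjection
$$\operatorname{gr}_p\mathcal Q(n)\to Ass^p(n)\otimes A^{[p]}_{n-1},$$
which is bijective for $4\le n\le2d+1$.

Use the quadratic relations, and the case $n=4$ on subtrees with three vertices. In $\operatorname{gr}\mathcal Q$ we may then write any larger monomial as a sum of products of Lie monomials, regroup and reorder the factors, and permute labels of the same kind. So $\operatorname{gr}_p\mathcal Q(n)$ is a quotient of $Ass^p(n)\otimes X^pY^{n-1-p}$.

Suppose the label of such a product is a multiple of a generator $g\in J$ of bidegree $(i,j)$. Choose at most $j$ factors that contain at least $j$ brackets in total. After regrouping, some connected subtree with between $3$ and $2d$ vertices contains at least $i$ products and $j$ brackets. Move $g$ to this subtree, where it gives zero. Thus the surjection is bijective for every $n\ge4$, and $\iota$ is injective. ∎
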